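# Accelerating String Cloud and Dark Energy Cosmology without Symmetry: the Hybrid Scale Factor as a Nonlinear Attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, in General Relativity, a universe with two non-interacting sources: a cloud of Nambu strings and a scalar dark energy (DE) field. No symmetry is imposed and no scale factor is assumed. We first prove that the initial value problem is well posed for smooth data. The direct energy estimate loses a derivative, and we recover it with a four-dimensional curvature identity. We then prove that the hybrid scale factor $R=e^{at}t^b$, including its transition from deceleration to acceleration, is nonlinearly stable. The solutions are future geodesically complete, and we find the exact leading term of their shear. Every expanding model of Bianchi types I–VIII is attracted to this regime and is stable under inhomogeneous perturbations, provided that for $b<1/3$ the field starts by rolling down the tail of its potential. In type V the anisotropy parameter and the string density parameter satisfy $\mathcal A/\Omega_{cs}^2\to2$.

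## I. Introduction

Supernova observations [1] show that the cosmic expansion is accelerating. A simple description of the passage from deceleration to acceleration is the hybrid scale factor $R=e^{at}t^b$. Parsons and Barrow [2] obtained it as a scalar field solution, and Akarsu et al. [3] gave its quintessence potential and compared it with data.

The string clouds of Stachel [4] and Letelier [5] are a natural source of anisotropy. Mishra, Sahoo and Ray [6] combined strings with DE in the Bianchi V geometry $A^2dx^2+e^{2\alpha x}(B^2dy^2+C^2dz^2)$. They imposed the hybrid law and $B=C^m$, and solved for the DE pressures. They found a cosmic transit, late DE domination and a constant anisotropy. Later papers added viscous and magnetic sources [7] and tested stability through adiabatic sound speeds [8]. The metric is prescribed in these models, so they do not show that a universe evolves in this way. Moreover, the field equations of [6] give, for the total density and mean pressure,

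$$\rho_{tot}+\bar p_{tot}=\frac{2b}{t^2}-2\Big(\frac{m-1}{m+1}\Big)^2\Big(a+\frac bt\Big)^2-\frac{2\alpha^2}{R^2}.\tag{1}$$

The constant anisotropy therefore violates the null energy condition at late times.

Rigorous results exist for other sources. Wald [9] and Rendall [10] proved isotropization of Bianchi models. Future stability without symmetry is known for vacuum with $\Lambda>0$ [11], for scalar fields [12] and for dust [13]. For strings, the Cauchy problem is solved in a fixed background [14], and special inhomogeneous self-gravitating clouds are known [15]. We know of no general existence theorem, even a local one, for a self-gravitating cloud. The obstacle is a loss of one derivative, as for dust [16]. The remedy for dust uses transport along a timelike flow, whereas disturbances on a string travel at the speed of light.

In this work we remove that obstacle, and derive the hybrid expansion and the transit for an open set of data without symmetry. Section II sets up the equations. Section III solves the initial value problem. Section IV proves stability of the hybrid law and of the transit. Section V obtains the physical parameters and treats Bianchi models with arbitrarily large initial anisotropy. Section VI summarizes the results.

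## II. Mathematical Formalism of the model

We use signature $(-+++)$ and $8\pi G=1$. Fix $a,b>0$ and put $c=\sqrt{2b}$. The field equations are $G=T^{(cs)}+T^{(de)}$. The DE is a scalar field with the potential of [3]:

$$T^{(de)}=d\phi\otimes d\phi-\big(\tfrac12|\nabla\phi|^2+V\big)g,\quad \Box\phi=V'(\phi),\quad V=3(a+bs)^2-bs^2,\quad s=e^{-\phi/c}.\tag{2}$$

Without strings, the flat isotropic model with $R=e^{at}t^b$ and $s=1/t$ is a solution.

The strings are pressureless, with tension equal to their density $\rho>0$. This is the ratio $\xi=1$ used in the figures of [6]. If $u,x$ is an orthonormal basis of the worldsheet plane, then

$$T^{(cs)}=\rho(u\otimes u-x\otimes x),\qquad \operatorname{div}T^{(cs)}=0,\qquad \operatorname{div}(\rho\,u\wedge x)=0.\tag{3}$$

As in [17], let $l,n$ be the null vectors of this plane with $l(t)=n(t)=1$, and write $T^{(cs)}=\frac12\mu(l\otimes n+n\otimes l)$. Then (3) says that $\mu\,l\otimes n$ and $\mu\,n\otimes l$ are both divergence free. Equivalently,

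$$\nabla_nl=\beta l,\qquad \nabla_ln=\beta n,\qquad \operatorname{div}(\mu l)=\operatorname{div}(\mu n)=-\beta\mu,\qquad \beta=-\nabla^2t(l,n).\tag{4}$$

In particular $[l,n]=\beta(n-l)$.

In Gaussian coordinates, $g=-dt^2+h(t)$ on an interval times a 3-manifold $\Sigma$. Let $e_0=\partial_t$, and let $e_I=e_I^i\partial_i$ be an orthonormal frame parallel along $e_0$. Put

$$k_{IJ}=g(\nabla_{e_I}e_0,e_J),\quad \gamma_{IJK}=g(\nabla_{e_I}e_J,e_K),\quad \psi_0=\dot\phi,\quad \psi_I=e_I\phi.$$

Write $l=e_0+v$ and $n=e_0+w$, where $v\ne w$ are unit vectors. Then $\beta=k(v,w)$ and $\rho=\frac12\mu(1-v\cdot w)$. Let $D$, $S_{IJ}$ and $S$ be the connection, Ricci tensor and scalar curvature of $h$. The evolution equations are

$$\dot e_I^i=-k_{IJ}e_J^i,\tag{5}$$

$$\dot k_{IJ}=-(\operatorname{tr}k)k_{IJ}-S_{IJ}+\psi_I\psi_J+(V+\rho)\delta_{IJ}+\mu v_{(I}w_{J)},\tag{6}$$

$$\dot\gamma_{IJK}=-k_{IM}\gamma_{MJK}+D_Jk_{KI}-D_Kk_{JI},\tag{7}$$

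$$\dot\psi_0=D_I\psi_I-(\operatorname{tr}k)\psi_0-V',\qquad \dot\psi_I=e_I\psi_0-k_{IJ}\psi_J,\qquad \dot s=-s\psi_0/c,\tag{8}$$

$$n(v_I)=\beta v_I-k_{IJ}w_J-\gamma_{JKI}w_Jv_K,\qquad l(w_I)=\beta w_I-k_{IJ}v_J-\gamma_{JKI}v_Jw_K,\tag{9}$$

$$l(\mu)=-\mu(\operatorname{tr}k+\beta+D_Iv_I).\tag{10}$$

The constraints are

$$\begin{gathered}S+(\operatorname{tr}k)^2-|k|^2=2\mu+\psi_0^2+\psi_I\psi_I+2V,\\ D_Jk_{JI}-D_I\operatorname{tr}k=\psi_0\psi_I-\tfrac12\mu(v_I+w_I),\qquad D_I\big(\mu(v_I-w_I)\big)=0.\end{gathered}\tag{11}$$

Set $W=(e,k,\gamma,\psi_0,\psi_I,s,v,w)$ and $U=(W,\mu)$. We symmetrize the gravitational equations following Fournodavlos and Smulevici [18]. Let $\simeq$ mean equality up to smooth functions of $U$, and put $\chi_J=\gamma_{KJK}$ and $\pi_J=e_Ik_{IJ}-e_J\operatorname{tr}k$. Since $S_{IJ}\simeq e_K\gamma_{IJK}-e_I\chi_J$, the constraints give $e_K\chi_K\simeq0$ and $\pi_J\simeq0$. Hence

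$$\begin{aligned}\dot k_{IJ}&\simeq-e_K\gamma_{(IJ)K}+e_{(I}\chi_{J)}-\delta_{IJ}e_K\chi_K,\\ \dot\gamma_{IJK}&\simeq e_Jk_{KI}-e_Kk_{JI}+\delta_{IK}\pi_J-\delta_{IJ}\pi_K.\end{aligned}\tag{12}$$

Contracting the right sides with $k_{IJ}$ and $\frac12\gamma_{IJK}$ and adding gives $e_K(k_{KJ}\chi_J-k_{IJ}\gamma_{IJK}-\chi_K\operatorname{tr}k)$. Thus (12) is symmetric hyperbolic, and so are (5), (8) and (9). Every solution therefore has the following properties.

**(P1)** $W$ satisfies a symmetrizable hyperbolic system $\dot W=\mathsf A^i(W)\partial_iW+\mathsf F(U)$. In the present gauge $\mathsf A^i$ is linear in $e$.

**(P2)** The frame, the components of $g,l,n$, and the connection coefficients $\Gamma$ are smooth functions of $W$. The components of $\operatorname{Ric}$ are smooth functions of $U$, and those of $dt$ are constant.

We call a smooth solution of (11) *bounded data* if every point of $\Sigma$ is the centre of a chart on the closed ball $B_2\subset\mathbb R^3$, with an orthonormal frame, such that $U$, $e^{-1}$, $\phi$, $\ln\mu$ and $\ln|v-w|$ are bounded in each $C^j$, uniformly over the charts. All smooth data on closed manifolds are bounded, and so are all left-invariant data on Lie groups.

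The transition maps are isometries of uniformly smooth metrics, so they are uniformly smooth. Overlapping frames differ by time-independent rotations. Estimates on all the balls $B_1$ therefore imply estimates on all the balls $B_2$.

## III. Initial value problem for the two fluids

By (P1), $\mu$ must be as regular as $W$. However, (10) contains a derivative of $v$, and (9) makes $v$ only as regular as the connection. This is the loss of a derivative. We show that the offending term is itself a derivative along $l$, up to controlled errors.

**The curvature identity.** We use the convention $\operatorname{Ric}_{BD}=g^{AC}\operatorname{Rm}_{ABCD}$ and put $\varpi=g(l,n)<0$. For $\nu,\nu'$ orthogonal to $l$ and $n$,

$$2\operatorname{Rm}(l,\nu,n,\nu')=\operatorname{Rm}(l,n,\nu,\nu')+\varpi\operatorname{Ric}^\perp(\nu,\nu')+\Big[\operatorname{Ric}(l,n)+\frac{\operatorname{Rm}(l,n,l,n)}{\varpi}\Big]g(\nu,\nu'),\tag{13}$$

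where $\operatorname{Ric}^\perp$ is the trace-free part of $\operatorname{Ric}$ on the orthogonal plane.

Indeed, the antisymmetric part of (13) is the first Bianchi identity. Let $\mathcal T$ be the symmetric part of the left side. The orthogonal plane is two-dimensional, so $\operatorname{Ric}=\mathcal T/\varpi+K_\perp g$ on it, where $K_\perp$ is its sectional curvature. This gives the trace-free part of $\mathcal T$. The trace follows from

$$\operatorname{Ric}(l,n)=\tfrac12\operatorname{tr}\mathcal T-\operatorname{Rm}(l,n,l,n)/\varpi.$$

If $\nu$ or $\nu'$ lies in the span of $l,n$, the curvature symmetries alone reduce $\operatorname{Rm}(l,\nu,n,\nu')$ to $\operatorname{Rm}(l,n,\cdot,\cdot)$. So the whole tensor $\operatorname{Rm}(l,\cdot,n,\cdot)$ is a linear combination of $\operatorname{Ric}$ and $\operatorname{Rm}(l,n,\cdot,\cdot)$, with coefficients smooth in $W$. The only derivatives of $\Gamma$ in $\operatorname{Rm}(l,n,\cdot,\cdot)$ are $l\Gamma$ and $n\Gamma$.

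Put $Z_1=\nabla l$ and $Z_2=\nabla n$. By (P1) these are smooth functions of $U$ and its spatial gradient $\partial U$. Differentiating (4) in any direction $\nu$ gives

$$(\nabla_nZ_1)\nu=\nu(\beta)l+\beta Z_1\nu-Z_1Z_2\nu+(\nabla^2_{n,\nu}-\nabla^2_{\nu,n})l,$$

$$\nu(\beta)=-(\nabla_\nu\nabla^2t)(l,n)-\nabla^2t(Z_1\nu,n)-\nabla^2t(l,Z_2\nu).$$

The commutator is of the type $\operatorname{Rm}(l,\cdot,n,\cdot)$. So is $(\nabla_\nu\nabla^2t)(l,n)-(\nabla_l\nabla^2t)(\nu,n)$. The components of $\nabla^2t$ are connection coefficients. Using (13) and (P2), we obtain in components

$$nZ_1=\mathcal Q_1(U,Z)+\mathcal P_1(W)\,l\Gamma+\mathcal P_1'(W)\,n\Gamma,\tag{14}$$

with smooth coefficient functions. The same holds with $1\leftrightarrow2$ and $l\leftrightarrow n$.

**The differentiated equations.** We work on $[t_0,T]\times\mathbb T^3$, or on a cone $\{t_0\le t\le T,\ |x|\le r(t)\}$ with $1\le r\le2$. We call the cone admissible if $-\dot r$ exceeds all characteristic speeds of (P1), which include those of $l$ and $n$. The boundary terms in energy estimates are then non-positive.

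Let $\Delta(t)$ be the supremum of $|\partial U|+|\partial^2U|+|\dot U|+|\partial\dot U|$ on a slice. Suppose that $\Delta$ is bounded and that $U$ stays in a compact set on which $l\neq n$. Constants $C$ depend only on these bounds, and constants $C_N$ may also depend on $N$. We write $\|\cdot\|$ for the $L^2$ norm on a slice.

For $|\alpha|=N\ge3$ we use the Moser inequalities [19]

$$\begin{aligned}\|[\partial^\alpha,u_1]u_2\|&\le C_N\big(\|\partial u_1\|_\infty\|u_2\|_{H^{N-1}}+\|u_1\|_{H^N}\|u_2\|_\infty\big),\\ \Big\|[\partial^\alpha,u_1]u_2-\sum_j\alpha_j\,\partial_ju_1\,\partial^{\alpha-1_j}u_2\Big\|&\le C_N\big(\|\partial^2u_1\|_\infty\|u_2\|_{H^{N-2}}+\|u_1\|_{H^N}\|u_2\|_\infty\big),\\ \|\partial^\alpha\Phi(u_1)-\Phi'(u_1)\partial^\alpha u_1\|&\le C_N\|\partial u_1\|_\infty\big(1+\|u_1\|_{H^{N-1}}\big).\end{aligned}\tag{15}$$

Write $\partial^N=(\partial^\alpha)_{|\alpha|=N}$ and $Y_i=\partial^NZ_i$. Apply $\partial^N$ to (14) and to $l\mu=-\mu(\operatorname{tr}Z_1+\beta)$. The result has the form

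$$\begin{aligned}nY_1&=M_{11}Y_1+M_{12}Y_2+lF_1+nG_1+E_1,\\ lY_2&=M_{22}Y_2+M_{21}Y_1+nF_2+lG_2+E_2,\\ l(\partial^N\mu)&=-\mu\operatorname{tr}Y_1+E_3.\end{aligned}\tag{16}$$

Here $F_i=\mathcal P_i\partial^N\Gamma$ and $G_i=\mathcal P_i'\partial^N\Gamma$. The matrix $M$ collects $\partial\mathcal Q/\partial Z$ and the leading commutator coefficients $-\alpha_j\partial_jn^i$ and $-\alpha_j\partial_jl^i$.

We apply the second inequality in (15) to $[\partial^\alpha,n^i]\partial_iZ_1$ and its partner, the third to compositions, and the first to the other commutators. The quantities $\partial Z$, $\dot Z$, $l\Gamma$ and $n\Gamma$ are bounded pointwise by $C\Delta$. The $H^{N-1}$ norms of $Z$ and $\dot U$ are at most $C_N(1+\|U\|_{H^N})$. Therefore

$$\begin{gathered}|M|+|lM|+|nM|\le C+C_N\Delta,\qquad \|F_i\|+\|G_i\|\le C\|\partial^NU\|,\\ \|E_i\|\le C\|\partial^NU\|+C_N\Delta\,(1+\|U\|_{H^N}).\end{gathered}\tag{17}$$

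The terms with no factor $\Delta$ act in the same way on each multi-index, which is why their constant is independent of $N$.

**Recovering the derivative.** The norm $\|\partial^NU\|$ does not control $Y_i$. We instead decompose $Y_i$, using auxiliary fields $P_i,Q_i$ defined by the linear transport system

$$\begin{aligned}nP_1&=(M_{11}-\beta)P_1+F_1,\qquad\qquad \Theta_1:=Q_1+M_{12}P_2+G_1,\\ nQ_1&=M_{11}\Theta_1+M_{12}\Theta_2+E_1+\beta\,nP_1-\big(l(M_{11}-\beta)\big)P_1-(nM_{12})P_2,\end{aligned}\tag{18}$$

and its image under $1\leftrightarrow2$, $l\leftrightarrow n$. In the second line, $nP_1$ stands for its value from the first. The initial values are $P_i=0$ and $Q_i=Y_i-F_i-G_i$.

From $[l,n]=\beta(n-l)$ we get

$$n(lP_1)=M_{11}\,lP_1+lF_1+\big(l(M_{11}-\beta)\big)P_1-\beta\,nP_1.$$

Adding $n\Theta_1$ shows that $(lP_1+\Theta_1,\ nP_2+\Theta_2)$ solves the first two equations of (16). It has the same initial values as $(Y_1,Y_2)$, so linear uniqueness gives $Y_1=lP_1+\Theta_1$. Consequently $\tilde\mu=\partial^N\mu+\mu\operatorname{tr}P_1$ satisfies

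$$l\tilde\mu=E_3+(l\mu)\operatorname{tr}P_1-\mu\operatorname{tr}\Theta_1,\tag{19}$$

in which $Y$ no longer appears.

Define

$$\mathcal E^2=1+\|\partial^NW\|^2+\|\tilde\mu\|^2+\|P\|^2+\|Q\|^2,$$

with the norm of $\partial^NW$ weighted by the symmetrizer. Then $\|\partial^NU\|\le C\mathcal E$ and $\|U\|_{H^N}\le C_N\mathcal E$. The usual energy identities for (P1), (18) and (19), together with (15) and (17), give $\dot{\mathcal E}\le(K_0+C_N\Delta)\mathcal E$. Hence

$$\|U(t)\|_{H^N}\le C_N\big(1+\|U(t_0)\|_{H^{N+1}}\big)\exp\int_{t_0}^t(K_0+C_N\Delta)\,dt',\tag{20}$$

where **$K_0$ is independent of $N$**. An extra derivative is needed only at the initial time.

The same argument applies to two solutions $U,\bar U$ obeying these bounds. Subtract their equations, using the vector fields $l,n$ of $U$. This gives (16) with $Y_i=Z_i-\bar Z_i$, with $\mu-\bar\mu$ in place of $\partial^N\mu$, and with $F_i,G_i,E_i=O(|U-\bar U|)$. Therefore

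$$\|U(t)-\bar U(t)\|\le Ce^{C(t-t_0)}\|U(t_0)-\bar U(t_0)\|_{H^1}.\tag{21}$$

Gaussian coordinates are determined by the data, so (21) proves local geometric uniqueness.

**Existence.** We first extend the data from a small ball to $\mathbb T^3$, preserving only the last constraint in (11). The density $\mathsf B=\sqrt{\det h}\,\mu(v-w)$ is divergence free. It thus equals $\mathsf B(0)$ plus the curl of a potential of size $O(|x|^2)$. Cutting off this potential in a small ball keeps $\mathsf B$ nonzero. We also cut off the deviations of $h,k,\phi,\dot\phi$ and $v+w$ from their central values, and project $v+w$ orthogonally to $\mathsf B$. These fields determine $v,w,\mu$.

Now use a coordinate frame. Put $\Upsilon^A=g^{BC}\Gamma^A_{BC}$, let $\mathcal J$ be a spatial mollifier acting on contravariant components, and set $\tilde T=T^{(de)}+\mathcal JT^{(cs)}$. Consider the reduced equations

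$$\operatorname{Ric}_{AB}-\nabla_{(A}\Upsilon_{B)}=\tilde T_{AB}-\tfrac12(\operatorname{tr}\tilde T)g_{AB},\tag{22}$$

together with $\Box\phi=V'$, the first two equations of (4), and $\operatorname{div}(\mu l)=-\beta\mu$. We take initial lapse one, shift zero and $\Upsilon=0$.

The density $\mu$ feeds back only through $\mathcal J$. The standard iteration for hyperbolic systems [19] therefore converges, with $\mu$ taken one derivative less regular than $(g,\partial g,\phi,\partial\phi,l,n)$. The solution is smooth, and it continues while its Sobolev norms stay bounded and the fields stay nondegenerate. By (4), $l$ and $n$ remain null.

Since $[l,l-n]=\beta(l-n)$, the 3-form $\mu\,\iota_{l-n}\mathrm{vol}$ is Lie transported by $l$. So is its exterior derivative, which vanishes initially. Hence all of (4) holds and $\operatorname{div}T^{(cs)}=0$.

The Bianchi identity now gives

$$\Box\Upsilon+\operatorname{Ric}\cdot\Upsilon=-2\operatorname{div}(\mathcal JT^{(cs)})=2\mathcal J(\Gamma*T^{(cs)})-2\Gamma*\mathcal JT^{(cs)},$$

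where $\Gamma*T$ denotes the connection terms of the divergence. Derivatives of $\Gamma$ enter $\Box\Upsilon$ only through $g^{BC}\partial_B\Gamma^D_{CA}$. This equals $\partial_A\Upsilon^D$ plus Ricci and quadratic terms.

Let $W$ now consist of $l,n$, together with $g,\phi,\Upsilon$ and their first derivatives. By (22), properties (P1) and (P2) hold, except that $\mathsf F$ and $\operatorname{Ric}$ also contain mollified functions of $U$. The mollifier commutes with derivatives and does not increase $H^j$ or $C^j$ norms. So (20) holds uniformly in $\mathcal J$.

With $N=5$, (20) bounds $\dot U$ in $C^2$ as long as $U$ stays $C^2$-close to its initial value. This gives an existence time independent of $\mathcal J$, on which (20) bounds all derivatives. As $\mathcal J$ tends to the identity, a subsequence converges to a smooth solution.

In the limit $\Upsilon$ obeys a homogeneous wave equation. Its data vanish where (11) holds, so $\Upsilon=0$ in the domain of dependence of the small ball. We pass to Gaussian coordinates and glue these local solutions by uniqueness. For bounded data every step is uniform over $\Sigma$.

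For continuous dependence, take a reference solution that is bounded on $[t_0,T]$. Divide the interval into finitely many steps, each carrying cones that are admissible for all solutions within a fixed small $C^2$ distance of it. While a solution stays within that distance, (20) bounds its high norms and (21) controls its $L^2$ distance. Interpolation makes the $C^j$ distance small, so the fixed distance is never reached. We have proved the following.

**Theorem 1.** *Bounded data have a unique smooth development $g=-dt^2+h(t)$ on $[t_0,T]\times\Sigma$, where $T-t_0>0$ depends only on the bounds. Its slices are again bounded data. On any compact interval on which a solution stays bounded, sufficiently close data also have solutions, and these depend continuously on the data in the uniform $C^\infty$ topology.*

## IV. Hybrid scale factor and cosmic transit

We measure the departure from the hybrid solution by

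$$\begin{gathered}H_s=a+bs,\qquad \kappa_{IJ}=k_{IJ}-H_s\delta_{IJ},\qquad y=\psi_0/c-s,\qquad z=v+w,\\ X=(e,\gamma,\psi_I,\mu,z,y,\kappa),\qquad f=\ln(ts).\end{gathered}\tag{23}$$

Since $V'=-cs(3H_s-s)$ and $\dot s=-s(s+y)$, equations (6) and (8) become

$$\dot y=-(3H_s-s+\operatorname{tr}\kappa)y-s\operatorname{tr}\kappa+D_I\psi_I/c,\tag{24}$$

$$\dot\kappa_{IJ}=-(3H_s+\operatorname{tr}\kappa)\kappa_{IJ}+(\rho+bsy-H_s\operatorname{tr}\kappa)\delta_{IJ}+\mu v_{(I}w_{J)}+\psi_I\psi_J-S_{IJ}.\tag{25}$$

Fix $t_1>0$. We consider bounded data at a time $t_0\ge t_1$ such that, in every chart and for some constant unit vector $v_0$ depending on the chart,

$$\|X\|_{C^{N+1}(B_2)}+\|v-v_0\|_{C^{N+1}(B_2)}+\|f\|_{C^{N+1}(B_2)}\le\varepsilon.\tag{26}$$

Such data need not be globally close to a homogeneous model. Take any closed Riemannian 3-manifold $(\Sigma,h_0)$, with scalar curvature $S_0$, and any nowhere zero divergence-free field $\mathsf B_0$ on it. Let $v=-w$ point along $\mathsf B_0$, and set

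$$h=L^2h_0,\quad k=\Big(a+\frac b{t_0}\Big)h,\quad \phi=c\ln t_0,\quad \mu=\frac{|\mathsf B_0|_{h_0}}{L^2},\quad \psi_0=\Big(\frac{2b}{t_0^2}+\frac{S_0-2|\mathsf B_0|_{h_0}}{L^2}\Big)^{1/2}.$$

These data solve (11) exactly. Dilating $h_0$-normal balls of radius $2L^{-1/2}$ to $B_2$ gives (26) with $\varepsilon=O(L^{-1/2})$.

Our method combines decay along the time lines with a growing high-order norm and interpolation. This strategy was used for big bang singularities by Fournodavlos, Rodnianski and Speck [20], and the localization follows Ringström [12].

Put $\theta=t-t_0$ and $r(t)=1+e^{-a\theta/2}$. Suppose that, up to some time, the solution exists and satisfies on the cone of every chart

$$\|X\|_{C^2}+\|v-v_0\|_{C^2}+\|f\|_{C^2}\le\eta,\tag{27}$$

with $\eta$ small. Constants may now depend on $a,b,t_1$, but not on $t_0,\eta,\varepsilon$. We shall choose $N$, then $\eta$, then $\varepsilon$.

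*Step 1: decay.* Every spatial derivative in (5)–(10) carries a factor $e$, so these terms are $O(\eta|X|)$. The remaining terms of $\dot X$ and $\dot v$ vanish at $X=0$, for every $s$ and every unit $v$. Hence $|\dot v|\le C|X|$. Up to errors $O((\eta+1/t)|X|)$,

$$\dot e\approx-ae,\quad \dot\gamma\approx-a\gamma,\quad \dot\psi_I\approx-a\psi_I,\quad \dot\mu\approx-2a\mu,\quad \dot y\approx-3ay,$$

$$\dot z_I\approx-2az_I+2\gamma_{JKI}v_{0J}v_{0K},\qquad \dot\kappa\approx-3a\kappa-a(\operatorname{tr}\kappa)\delta+\mu(\delta-v_0\otimes v_0).$$

This constant system is triangular, with eigenvalues $-a,-2a,-3a,-6a$. Duhamel's formula and Gronwall's inequality give $|X|\le C\varepsilon(t/t_0)^Ce^{(C\eta-3a/4)\theta}$. Since $t/t_0\le1+\theta/t_1$, for small $\eta$ we obtain

$$|X|+|\dot X|+|\dot v|\le C\varepsilon e^{-a\theta/2}.\tag{28}$$

The characteristic speeds are $O(|e|)$, so the cones are admissible for small $\varepsilon$.

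*Step 2: high derivatives.* By (27) and the equations, $\Delta\le C(\eta+t^{-2})$. If $\eta$ is small in terms of $N$, then (20) yields

$$\|U\|_{H^N}+\|\dot U\|_{H^{N-1}}\le C_Ne^{(K_0+1)\theta}.$$

*Step 3: interpolation.* Sobolev embedding and interpolation give

$$\|\cdot\|_{C^4}\le C_N\|\cdot\|_\infty^{1-\vartheta}\|\cdot\|_{H^{N-1}}^{\vartheta},\qquad \vartheta=\frac4{N-3}.$$

Because $K_0$ is independent of $N$, we can fix $N$ so that $\vartheta\le\frac12$ and $\vartheta(K_0+1)\le a/8$. Then

$$\|X\|_{C^4}+\|\dot v\|_{C^4}\le C_N\varepsilon^{1/2}e^{-a\theta/8}.\tag{29}$$

Integration gives $\|v-v_0\|_{C^4}\le C_N\varepsilon^{1/2}$.

*Step 4: the scalar field.* We have $\dot f=-(e^f-1)/t-y$. The first term has the sign opposite to $f$, so $|f|\le C\varepsilon$ by (28). For $1\le|\alpha|\le4$,

$$\partial_t\partial^\alpha f=-s(\partial^\alpha f+\Pi_\alpha)-\partial^\alpha y,$$

where $\Pi_\alpha$ is a polynomial, with no constant term, in lower derivatives of $f$. Since $s>0$,

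$$|\partial^\alpha f|\le|\partial^\alpha f(t_0)|+\sup|\Pi_\alpha|+\int|\partial^\alpha y|\,dt.$$

Induction on $|\alpha|$ gives $\|f\|_{C^4}\le C_N\varepsilon^{1/2}$.

*Step 5: continuation.* For small $\varepsilon$, Steps 3 and 4 improve (27) to $\eta/2$. On a finite interval, (20) bounds derivatives of every order. Equations (5) and (10) bound $e^{-1}$ and $\ln\mu$, while $\phi=c(\ln t-f)$ and $|v-w|\ge1$. The slices thus remain bounded data, and Theorem 1 continues the solution. The estimates therefore hold for all $t\ge t_0$.

By (28), $k$ is positive definite. Hence $h(t)\ge h(t_0)$, and the latter metric is complete. A future inextendible causal geodesic must therefore reach $t=\infty$. Along it, with affine parameter $\lambda$ and spatial velocity $p$, we have $d^2t/d\lambda^2=-k(p,p)\le0$. So $\lambda\to\infty$.

Finally, define the local Hubble and deceleration parameters by $H=\frac13\operatorname{tr}k$ and $q=-1-\dot H/H^2$. From (28) and $|f|\le C\varepsilon$ we get $H=a+b/t+O(\varepsilon)$ and $\dot H=-b/t^2+O(\varepsilon)$. This proves the main result.

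**Theorem 2.** *Given $a,b,t_1>0$, there are $N$, $\varepsilon_0>0$ and $C$ with the following property. All bounded data satisfying (26), with $t_0\ge t_1$ and $\varepsilon\le\varepsilon_0$, have a smooth development on $[t_0,\infty)\times\Sigma$. It is future causally geodesically complete, and everywhere*

$$\Big|H-a-\frac bt\Big|+\Big|q+1-\frac b{(at+b)^2}\Big|\le C\varepsilon.\tag{30}$$

*In particular, let $0<b<1$ and $t_0<t_*=(\sqrt b-b)/a$. Then every comoving observer finds $q>0$ for $t<t_*-C\varepsilon$ and $q<0$ for $t>t_*+C\varepsilon$.*

## V. Physical properties of the model

We now find the late behaviour of these solutions. Here $R=e^{at}t^b$, and constants may depend on the solution.

The function $\tau=1/s=te^{-f}$ obeys $\dot\tau=1+\tau y$. By (29), $\tau-t$ converges in $C^4$ to a function $\tau_\infty(x)$, which is a local time delay. Hence $k_{IJ}-(\dot R/R)\delta_{IJ}=O(t^{-2})$ in $C^4$.

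By (5), $Re_I$ then converges in $C^4$ to a frame, so $R^{-2}h$ converges to a metric $h_\infty$. It follows that $\gamma=O(R^{-1})$, and that $R^2S_{IJ}$ tends to the Ricci tensor $S^\infty_{IJ}$ of $h_\infty$. Also $\psi_I=c\,e_I(\tau)/\tau=O(t^{-1}R^{-1})$ in $C^3$. By (29), $v$ and $-w$ tend to a unit field $v^\infty$.

Equation (10) gives $l(\ln R^2\mu)=O(t^{-2})$ in $C^1$, and $l^i=O(R^{-1})$ in $C^1$. Differentiating once and integrating along $l$ bounds $\partial\ln(R^2\mu)$. Thus $\partial_t\ln(R^2\mu)$ is integrable, and both $R^2\mu$ and $R^2\rho$ tend to a positive function $\rho_\infty$.

Multiply (24) and (25) by $R^2$. They become a linear system for $\hat y=R^2y$ and $\hat\kappa=R^2\kappa$, whose coefficients and source converge. The limiting system is

$$\dot{\hat y}=-a\hat y,\qquad \dot{\hat\kappa}=-a\hat\kappa-a(\operatorname{tr}\hat\kappa)\delta+\rho_\infty(\delta-v^\infty\otimes v^\infty)-S^\infty.$$

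Its eigenvalues are $-a$ and $-4a$, so $(\hat y,\hat\kappa)$ converges to its equilibrium. In particular $y,\kappa,\dot\kappa=O(R^{-2})$ and $\tau=t+\tau_\infty+O(tR^{-2})$.

The shear $\sigma_{IJ}$ is the trace-free part of $\kappa_{IJ}$. The DE has density $3H_s^2+O(R^{-2})$, and its density plus mean pressure is $2bs^2+O(R^{-2})$. Its anisotropic stress, which defines the skewness parameters of [6], is the trace-free part of $\psi_I\psi_J$. We obtain the following.

**Theorem 3.** *For the solutions of Theorem 2, $R^{-2}h\to h_\infty$ in $C^4$ and $R^2\rho\to\rho_\infty>0$. With $\tilde t=t+\tau_\infty(x)$, and up to errors $O(R^{-2})$,*

$$H=a+\frac b{\tilde t},\qquad q=-1+\frac b{(a\tilde t+b)^2},\qquad \omega_{de}=-1+\frac{2b}{3(a\tilde t+b)^2},\qquad \Omega_{de}=1.\tag{31}$$

*The skewness parameters are $O(t^{-2}R^{-2})$, and*

$$R^2\sigma_{IJ}\to-\frac1a\big(S^\infty_{IJ}+\rho_\infty v^\infty_Iv^\infty_J\big)^{\mathrm{TF}},\tag{32}$$

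*where TF denotes the trace-free part.*

The curvature term in (32) is familiar from Starobinsky's expansion with a cosmological constant [21]. The strings contribute at the same order. The null energy condition holds everywhere. The dominant energy condition holds wherever $V\ge0$, and in particular at late times.

**Bianchi models.** For homogeneous data no smallness is needed. Take left-invariant data of any type I–VIII, for which $S\le0$ [9]. We assume

$$H(t_0)>0,\qquad\text{and, if } b<\tfrac13,\qquad V'(\phi(t_0))<0,\quad \dot\phi(t_0)\ge0.\tag{33}$$

The solution stays homogeneous by uniqueness. We adapt the argument of [9, 10], starting from

$$V'=-cs\,\big(3a+(3b-1)s\big),\qquad V=3a^2+bs\,\big(6a+(3b-1)s\big).$$

If $b\ge\frac13$, then $V'<0$ everywhere. If $b<\frac13$, then $V'<0$ on a half-line $\phi>\phi_m$. There $\dot\phi\exp(3\int H)$ increases, so $\phi$ increases and stays in the half-line. In both cases $V'<0$ and $V>3a^2+3abs$ along the solution.

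The Hamiltonian constraint and the Raychaudhuri equation give

$$\Xi:=3H^2-\tfrac12\dot\phi^2-V=\mu+\tfrac12|\sigma|^2-\tfrac12S\ge0,$$

$$\dot H=-\tfrac12\dot\phi^2-\tfrac13\big(\Xi+|\sigma|^2+\mu-\rho\big),\qquad \dot\Xi=-2H\big(\Xi+|\sigma|^2+\mu-\rho\big).$$

Since $\mu\ge\rho$, $H$ decreases and stays above $a$, and $\Xi=O(e^{-2at})$. Thus $\mu$ and $\sigma$ decay exponentially, while $\dot\phi$ and $s$ are bounded. By (5) and (7), $e$ and $\gamma$ also decay exponentially.

The strings may be moving, so we must exclude that they approach the speed of light. Put $\zeta=v\cdot w$ and $d=v-w$, so that $|d|^2=2(1-\zeta)$. Equation (9) gives

$$-\dot\zeta=2\beta(1-\zeta)+k(d,d)+\gamma_{JKI}d_Jv_Kd_I,$$

and hence

$$\frac{d}{dt}\ln(1-\zeta)=2H(1+\zeta)+O(|\sigma|+|\gamma|).$$

So $|v-w|$ is bounded below. Together with (5) and (10), this shows that the slices remain bounded data on finite intervals, and the solution is global. Since $1-\zeta\le2$, the function $1+\zeta$ is integrable. It is also Lipschitz, so it tends to zero. Thus $z\to0$.

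Next, $\dot\phi$ is square integrable and $\ddot\phi$ is bounded, so $\dot\phi\to0$. The definition of $\Xi$ shows that $V(\phi)$ converges. As $V$ is strictly decreasing on the relevant range, $\phi$ has a limit. A finite limit would give $\ddot\phi\to-V'>0$, which is impossible. Since $s$ is bounded, we conclude that $s\to0$ and $H\to a$.

Hence $X\to0$ in every $C^j$, in a fixed chart and all its left translates. At a sufficiently late slice, shift the time origin so that $t=1/s$, and take $v_0=v$. Then (26) holds with $\varepsilon_0/2$. By Theorem 1, it holds with $\varepsilon_0$ for all solutions whose data were initially close enough. Theorems 2 and 3 now apply.

**Theorem 4.** *Every solution of Bianchi type I–VIII satisfying (33) is future causally geodesically complete and has the asymptotics of Theorem 3, whatever its initial shear, string density and string velocity. The same holds for all bounded data, without symmetry, in a uniform $C^\infty$ neighbourhood of its initial data.*

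In type V the direction of the strings needs care. The unit vector along $x$ has divergence $2\alpha/A$. A homogeneous cloud along $x$, as in [6], therefore violates the last constraint in (11) and is not separately conserved. Strings tangent to the $(y,z)$ planes are allowed. For example, take $v=-w=e_2$ and a diagonal $k$ with $2k_{11}=k_{22}+k_{33}$, subject to the Hamiltonian constraint.

The slices of types I and V have constant curvature, so $S^\infty$ drops out of (32). With $\mathcal A=\sigma_{IJ}\sigma_{IJ}/3H^2$ and $\Omega_{cs}=\rho/3H^2$, we find

$$R^4\mathcal A\to\frac{2\rho_\infty^2}{9a^4}>0,\qquad \frac{\mathcal A}{\Omega_{cs}^2}\to2.\tag{34}$$

The decay rate $R^{-2}$ of the shear is therefore sharp. The second limit is independent of $a$, $b$ and the initial data.

## VI. Conclusion

We have shown that Einstein's equations with a Nambu string cloud and scalar DE have a well-posed initial value problem. The hybrid scale factor, which was an assumption in earlier string and DE models, is a nonlinear attractor of these equations. The cosmic transit at $t_*=(\sqrt b-b)/a$ and the late domination of DE persist for an open set of data without symmetry. Bianchi I–VIII models satisfying (33) reach the same late regime from arbitrarily anisotropic data. The constant anisotropy of [6] is replaced by the decay law (32), which in type V gives $\mathcal A\sim2\Omega_{cs}^2$.

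These results concern the future of the initial slice. They do not cover strings with attached particles or transverse pressure, or arbitrary large inhomogeneous data.
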